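\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Stanley's Determinant Formula]{The Binomial Theorem and an Elementary Proof of Stanley's Determinant Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a determinant formula for the weak order on the symmetric group. The formula was conjectured by R.~Stanley (2017) and proved by Z.~Hamaker, O.~Pechenik, D.~Speyer and A.~Weigandt (2018), using the theory of Schubert polynomials and the representation theory of $\mathrm{SL}_2$. We replace the former by a direct matrix computation and the latter by the binomial theorem.
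\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a determinant formula conjectured by R.~Stanley~\cite[Conjecture~2.2]{Stanley:shen}.
Write each permutation $w \in \cS_n$ as a word $w(1)\cdots w(n)$, so that $ws_k$ is $w$ with the letters in positions $k$ and $k+1$ swapped. Let $\cS_n(\ell)$ be the set of permutations of length $\ell$, that is, with $\ell$ inversions, and put $N = \binom{n}{2}$. For $1 \leq \ell \leq N$, define an $\cS_n(\ell-1) \times \cS_n(\ell)$ matrix by
\[
M_\ell[v,w] =
\begin{cases}
k, & \text{if } w = vs_k,\\
0, & \text{if there is no such } k.
\end{cases}
\]

Stanley's formula evaluates the determinant of $\widetilde{M}^{(\ell)} = M_{\ell+1} M_{\ell+2} \cdots M_{N-\ell}$ for $\ell \leq N/2$. He was led to it by the strong Sperner property of the weak order, which follows once these determinants are known to be nonzero \cite{Stanley:Weyl, Stanley:shen}.

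The nonvanishing was shown by C.~Gaetz and Y.~Gao \cite{GG:sperner}, and the formula itself by Z.~Hamaker, O.~Pechenik, D.~Speyer and A.~Weigandt \cite{HPSW}. The proof in \cite{HPSW} uses divided differences to show that the $M_\ell$ represent a differential operator $\nabla$ on Schubert polynomials. It passes to monomials by quoting a theorem on leading terms, and then finds the determinant by decomposing a tensor product of $\mathrm{SL}_2$-representations into irreducibles.

We borrow from \cite{HPSW} the plan of reducing to $\nabla$, together with the space $W$ and (up to sign) the map $J$ below. Our contribution is to carry out that plan without the supporting theory. The determinant of a power of $\nabla$ comes from a single binomial expansion, with no Lie algebra, no group action and no complete reducibility. The reduction to $\nabla$ comes from a telescoping sum, with no divided differences and no prior facts about Schubert polynomials. The proof quotes no results; all citations are for credit.

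Let $\rho = (n-1, n-2, \ldots, 1)$. For an exponent vector $a$, write $x^a = \prod x_i^{a_i}$ and $|a| = \sum a_i$. Let $W \subset \QQ[x_1, \ldots, x_{n-1}]$ be spanned by the $x^a$ with $0 \leq a \leq \rho$ coordinatewise, and let $W_j$ be its homogeneous part of degree $j$. The linear operators
\[
\nabla = \sum_{i=1}^{n-1} \frac{\partial}{\partial x_i}
\qquad \text{and} \qquad
J \colon x^a \mapsto x^{\rho-a}
\]
satisfy $\nabla W_j \subseteq W_{j-1}$ and $J W_j = W_{N-j}$. Hence $J\nabla^{N-2\ell}$ is an endomorphism of $W_{N-\ell}$. The main point is that the images of the powers of $\nabla$ make it triangular.

\begin{proposition} \label{Triangular}
Fix $0 \leq \ell \leq N/2$, and filter $W_{N-\ell}$ by
\[
0 = F_{-1} \subseteq F_0 \subseteq \cdots \subseteq F_\ell = W_{N-\ell},
\qquad F_k = \nabla^{\ell-k} W_{N-k}.
\]
For $0 \leq k \leq \ell$, the map $J\nabla^{N-2\ell}$ preserves $F_k$ and acts on $F_k/F_{k-1}$ as the scalar
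\[
\lambda_k = (-1)^k \, \frac{(N-\ell-k)!}{(\ell-k)!}.
\]
\end{proposition}

We prove this in Section~\ref{sec:binomial}. In Sections~\ref{sec:product} and~\ref{sec:tables}, we connect $\nabla$ to Stanley's matrices and obtain his formula.

\begin{theorem}[{Hamaker--Pechenik--Speyer--Weigandt \cite[Theorem~2]{HPSW}}] \label{MainTheorem}
For $0 \leq \ell \leq N/2$,
\[
\det \widetilde{M}^{(\ell)} = \pm \prod_{k=0}^{\ell} \left( \frac{(N-\ell-k)!}{(\ell-k)!} \right)^{|\cS_n(k)| - |\cS_n(k-1)|}.
\]
\end{theorem}

Here $\cS_n(-1) = \emptyset$, and the sign depends on how the rows and columns are listed.

\section{Proof of Proposition~\ref{Triangular} and a monomial determinant} \label{sec:binomial}

\begin{proof}[Proof of Proposition~\ref{Triangular}]
Put $y_i = 1 + x_i$. For $0 \leq a \leq \rho$, the polynomial $y^a$ lies in $W$, and Taylor's formula splits it into homogeneous parts:
\begin{equation} \label{eq:taylor}
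y^a = \sum_{m \geq 0} \frac{\nabla^m x^a}{m!}.
\end{equation}
Now let $|a| = N-k$. Since $Jf = x^\rho f(1/x_1, \ldots, 1/x_{n-1})$, we have $Jy^a = y^a x^{\rho-a}$. Substituting $x_i = y_i - 1$ and applying the binomial theorem gives
\begin{equation} \label{eq:key} \tag{$\star$}
J y^a = (-1)^k y^a + \sum_{\substack{0 \leq b \leq \rho \\ |b| > N-k}} \gamma_b \, y^b
\end{equation}
for some integers $\gamma_b$.

Take the part of degree $N-\ell$ in \eqref{eq:key}, using \eqref{eq:taylor}. On the left we get $J$ applied to the degree $\ell$ part of $y^a$. On the right, a term $y^b$ with $|b| = N-j$ and $j<k$ contributes an element of $F_j \subseteq F_{k-1}$. Therefore
\[
\frac{J \nabla^{N-\ell-k} x^a}{(N-\ell-k)!} \equiv (-1)^k \, \frac{\nabla^{\ell-k} x^a}{(\ell-k)!} \pmod{F_{k-1}}.
\]
In other words, $J\nabla^{N-2\ell} f \equiv \lambda_k f \pmod{F_{k-1}}$ for $f = \nabla^{\ell-k} x^a$. These $f$ span $F_k$.
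\end{proof}

\begin{cor} \label{MonomialDet}
For $0 \leq \ell \leq N/2$, the matrix of $\nabla^{N-2\ell} \colon W_{N-\ell} \to W_\ell$ in the monomial bases has determinant
\[
\pm \prod_{k=0}^{\ell} \lambda_k^{\dim W_k - \dim W_{k-1}}.
\]
\end{cor}

\begin{proof}
Since $J$ permutes the monomials, Proposition~\ref{Triangular} shows that the determinant is $\pm \prod_k \lambda_k^{\dim F_k - \dim F_{k-1}}$. In particular, it is nonzero, for every $\ell \leq N/2$. Applying this with $k$ in place of $\ell$, we see that $\nabla^{N-2k}$ is injective on $W_{N-k}$. So is $\nabla^{\ell-k}$, because $\ell - k \leq N-2k$. Hence $\dim F_k = \dim W_{N-k} = \dim W_k$.
\end{proof}

These two proofs work for any vector $\rho$ of nonnegative integers with $|\rho| = N$, that is, for any product of chains. Determinants for such posets were evaluated by R.~Proctor \cite{Proctor}, and an $\mathfrak{sl}_2$ proof of the corollary for general $\rho$ is in \cite[Section~5]{GG:duality}. F.~Jonsson Kling \cite{JK} used block elimination to find a recursion for closely related determinants. For $\rho = (1,\ldots,1)$, Proposition~\ref{Triangular} recovers the eigenvalues of the Kneser graphs \cite[Theorem~13]{Lovasz}. In that case \eqref{eq:key} is the familiar inclusion--exclusion relation between disjointness and inclusion matrices (cf.~\cite{Wilson}).

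\section{A product of matrices} \label{sec:product}

Regard the permutations as the standard basis of a space of row vectors. For $1 \leq k < n$, let $u_k$ be the $\cS_n \times \cS_n$ matrix with
\[
w u_k =
\begin{cases}
ws_k, & \text{if } w(k) < w(k+1),\\
0, & \text{otherwise},
\end{cases}
\]
and put $u_n = 0$. These matrices satisfy the \newword{nilCoxeter relations}
\[
u_k^2 = 0, \qquad u_j u_k = u_k u_j \ \text{ for } |j-k|>1, \qquad u_k u_{k+1} u_k = u_{k+1} u_k u_{k+1}.
\]
The first two are immediate. In the third, for $k<n-1$, each side reverses the letters in positions $k, k+1, k+2$ if they are increasing, and gives $0$ if they are not. For $1 \leq i \leq n$, define
\begin{align*}
A_i(t) &= (1+tu_i)(1+tu_{i+1}) \cdots (1+tu_{n-1}), \\
U_i &= u_i + 2u_{i+1} + \cdots + (n-i) u_{n-1}.
\end{align*}
Thus $U_n = 0$, while the nonzero blocks of $U_1$ are Stanley's matrices $M_1, \ldots, M_N$.

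\begin{lemma} \label{OneRow}
For $1 \leq i < n$, we have $\frac{d}{dt} A_i(t) = A_i(t) \, U_i - U_{i+1} \, A_i(t)$.
\end{lemma}

\begin{proof}
Write $h_k = 1+tu_k$ and $A = A_i(t)$. For $i \leq k < n$, let $B_k$ be the product $A$ with its factor $h_k$ replaced by $u_k$, and put $B_n = 0$. The nilCoxeter relations give
\[
h_k h_{k+1} u_k - u_{k+1} h_k h_{k+1} \ = \ u_k - u_{k+1} \ = \ u_k h_{k+1} - h_k u_{k+1}.
\]
Multiply on the left by $h_i \cdots h_{k-1}$, which commutes with $u_{k+1}$, and on the right by $h_{k+2} \cdots h_{n-1}$, which commutes with $u_k$. The result is
\[
A u_k - u_{k+1} A = B_k - B_{k+1}.
\]
Now multiply by $k-i+1$ and sum over $i \leq k < n$. The left side becomes $AU_i - U_{i+1}A$, and the right side becomes $B_i + \cdots + B_{n-1} = \frac{d}{dt} A$.
\end{proof}

Let $P = A_{n-1}(x_{n-1}) \cdots A_2(x_2) A_1(x_1)$, and apply $\nabla$ to each entry. Abbreviating $A_i(x_i)$ to $A_i$, Lemma~\ref{OneRow} gives a telescoping sum:
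\[
\nabla P = \sum_{i=1}^{n-1} A_{n-1} \cdots A_{i+1} \, (A_i U_i - U_{i+1} A_i) \, A_{i-1} \cdots A_1 = P U_1.
\]
Write the row of $P$ indexed by the identity permutation $e$ as $eP = \sum_w P_w \, w$. In this row, the equation $\nabla P = PU_1$ reads
\begin{equation} \label{eq:derivative} \tag{$\dagger$}
\nabla P_w = \sum_{v \in \cS_n(j-1)} P_v \, M_j[v,w] \qquad \text{for } w \in \cS_n(j),\ 1 \leq j \leq N.
\end{equation}

The product $P$, in reverse order, is due to S.~Fomin and R.~Stanley \cite{Fomin.Stanley}. They showed that $P_w$ is the Schubert polynomial of $w^{-1}$ in the usual indexing, a fact we do not need. Under this identification, \eqref{eq:derivative} is \cite[Proposition~1]{HPSW}; for a bijective approach to such formulas, see H.~Dennin \cite{Dennin}. Lemma~\ref{OneRow} is a differential form of the identity $A_{n-1}(t) \cdots A_i(t) = \exp(tU_i)$ (cf.~\cite[Lemma~2.3]{Fomin.Stanley}).

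\section{Inversion tables and a proof of Theorem~\ref{MainTheorem}} \label{sec:tables}

The \newword{inversion table} of $w$ is $c(w) = (c_1, \ldots, c_{n-1})$, where $c_i$ counts the letters larger than $i$ that stand to the left of $i$. If we build $w$ from the one-letter word $n$ by inserting $n-1, \ldots, 1$ in turn, then $c_i$ records which of the $n-i+1$ available slots receives $i$. Hence $w \mapsto x^{c(w)}$ is a bijection from $\cS_n(j)$ to the monomial basis of $W_j$, and $\dim W_j = |\cS_n(j)|$.

The following triangularity is well known for Schubert polynomials \cite{Bergeron.Billey}. Here it can be read off from the definition of $P$.

\begin{lemma} \label{Unitriangular}
For $w \in \cS_n(j)$, the polynomial $P_w$ lies in $W_j$. It contains $x^{c(w)}$ with coefficient $1$, and all its other monomials have lexicographically larger exponent vectors.
\end{lemma}

\begin{proof}
A nonzero term $x^a w$ in the expansion of $eP$ is produced from $e$ by swaps made in rounds $i = n-1, \ldots, 1$. Round $i$ applies $a_i$ of the matrices $u_i, \ldots, u_{n-1}$, in this order, so $a \leq \rho$. Each swap turns adjacent letters $pq$ with $p<q$ into $qp$, which adds $1$ to $c_p$ and leaves the rest of the inversion table alone. Thus $|a| = |c(w)| = j$.

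During round $i$, the letters $1, \ldots, i-1$ are untouched in their original positions, so every swap in that round has $p \geq i$. Hence $c(w)$ is obtained from $a$ by moving units to weakly later coordinates. It follows that $c(w) \leq a$ lexicographically, with equality exactly when, for each $i$, all swaps of round $i$ have $p=i$. The letter $i$ begins round $i$ in position $i$, with only larger letters to its right. So for each $a$, exactly one term achieves equality: the one whose round $i$ applies $u_i, u_{i+1}, \ldots, u_{i+a_i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
By Lemma~\ref{Unitriangular}, the $P_w$ with $w \in \cS_n(j)$ form a basis of $W_j$, related to the monomial basis by a unitriangular matrix. By \eqref{eq:derivative}, the matrix of $\nabla^{N-2\ell} \colon W_{N-\ell} \to W_\ell$ in the bases $\{P_w\}$ is $\widetilde{M}^{(\ell)}$. Its determinant is therefore the one in Corollary~\ref{MonomialDet}. Since $\dim W_k = |\cS_n(k)|$, this is the stated formula.
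\end{proof}

\end{document}
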